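# Extending finitely exchangeable laws without topology: exact norms and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantopoulos and Yuan proved that a regular exchangeable law of length $n$ on a locally compact Hausdorff space is $N$-extendible if and only if a certain norm $e_N$ equals 1. We show that, whenever the marginal is perfect, $e_N$ is exactly the least total variation of a signed extension. On an arbitrary measurable space, a law with a density and $e_{N+n}=1$ has an $N$-extension with a density, whereas $e_{N+n-2}=1$ does not guarantee any extension. Without either hypothesis the criterion fails completely. We also find the best constant in $e_\infty\le\kappa(n,N)e_N$. This determines Janson's constants for signed de Finetti representations and reveals a transition at $N\asymp n^3$.

## 1. Introduction

Let $(S,\mathcal S)$ be a measurable space. Products carry product σ-algebras. Throughout, $2\le n\le N$, and $P$ is an exchangeable probability measure on $S^n$ with one-dimensional marginal $\mu$. We write $\|\cdot\|$ for the supremum norm of a function and the total variation norm of a measure, and put $[N]=\{1,\dots,N\}$.

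A *signed $N$-extension* of $P$ is a finite signed exchangeable measure $Q$ on $S^N$ whose $n$-dimensional marginal $Q_n$ is $P$. It is an *extension* if it is positive, or equivalently if $\|Q\|=1$.

For bounded measurable $g$ on $S^n$, let $U_Ng(x_1,\dots,x_N)$ be the average of $g(x_{i_1},\dots,x_{i_n})$ over all tuples of distinct indices. Let $\|g\|_{\rm iid}=\sup_\pi|\pi^n(g)|$, where $\pi$ ranges over probability measures on $S$. Define
$$e_N(P)=\sup\{|P(g)|:\|U_Ng\|\le1\},\qquad e_\infty(P)=\sup\{|P(g)|:\|g\|_{\rm iid}\le1\}.$$
These are the norms $\|\mathcal E_n^N\|$ and $\|\mathcal T\|$ of [KY]. Averaging, and comparing sampling with and without replacement, give
$$\|g\|_{\rm iid}\le\|U_Mg\|\le\|U_Ng\|\le\|g\|_{\rm iid}+n^2\|g\|/N\qquad(M\ge N).\tag{1}$$
Hence $1=e_n\le e_N\uparrow e_\infty$.

### Previous results

Konstantopoulos and Yuan [KY] assume that $S$ is locally compact Hausdorff and that $\mu$ is tight and outer regular. Their main theorem says that $P$ is $N$-extendible if and only if $e_N(P)=1$. They also show that extendibility for every finite $N$ implies infinite extendibility.

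For Polish spaces, a criterion of this type also follows from Kellerer's duality for marginal problems; see [GKZ]. Carlier, Friesecke and Vögler [CFV] describe the $N$-extendible laws on Polish spaces through their extreme points.

On any measurable space, $P=\int\pi^n\,\nu(d\pi)$ for some signed measure $\nu$ [JKY]. Janson [J] studied the best universal bound on $\|\nu\|$, both for all $P$ and for $N$-extendible $P$. He placed the first constant between $n^n/n!$ and $2^{n-1}n^n/n!$, and showed that the second tends to 1 as $N\to\infty$ with $n$ fixed. To my knowledge, their general values and the scale of $N$ on which the second stays bounded were unknown.

### New results

A finite measure is *perfect* if, for every measurable $\phi:S\to\mathbb R$, its image under $\phi$ is carried by a Borel subset of $\phi(S)$. Radon measures on arbitrary Hausdorff spaces are perfect, by Lusin's theorem. The hypotheses of [KY] therefore imply perfectness.

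**Theorem 1.** *If $\mu$ is perfect, then for $n\le N\le\infty$,*
$$e_N(P)=\min\{\|Q\|:Q\text{ is a signed $N$-extension of }P\}.$$
*In particular, $P$ is $N$-extendible if and only if $e_N(P)=1$. To compute $e_N(P)$, it suffices to use linear combinations of indicators of rectangles with sides in any fixed algebra generating $\mathcal S$.*

The next theorem assumes nothing about the space. Call $P$ *dominated* if $P\ll\rho^n$ for some σ-finite measure $\rho$.

**Theorem 2.** *If $P\ll\rho^n$ and $e_{N+n}(P)=1$, then $P$ has an $N$-extension $Q\ll\rho^N$.*

Even on $\mathbb R$ this gives additional information: an $(N+n)$-extension of a density, however singular, guarantees an $N$-extension with a density.

**Theorem 3.** *Let $n\ge2$.*

*(a) For every $N>n$ there are $S\subset\mathbb R$ and a dominated $P$ with $e_{N+n-2}(P)=1$ that is not $N$-extendible. Moreover, $P$ is a total variation limit of $(N+n-2)$-extendible laws.*

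*(b) There are $S$ and $P$ with $e_\infty(P)=1$ such that $P$ is not even $(n+1)$-extendible.*

*(c) There are $S\subset\mathbb R^2$ and $P$ such that $P$ is $N$-extendible for all finite $N$ but is not infinitely extendible.*

By (a), no family of inequalities $P(g)\le c_g$ with bounded $g$ can characterize $N$-extendibility on all measurable spaces. Part (a) also shows that the index $N+n$ in Theorem 2 is optimal to within one. I do not know whether $N+n-1$ suffices.

Now define
$$\kappa(n,N)=\max\{q(0):q\in\mathbb R[t],\ \deg q<n,\ |q(1/k)|\le1\text{ for }k\in[N]\}.$$

**Theorem 4.** *On every measurable space,*
$$e_N(P)\le e_\infty(P)\le\kappa(n,N)\,e_N(P).$$
*If $Q$ is a signed $N$-extension of $P$, then $P=\int\pi^n\,\nu(d\pi)$ with $\|\nu\|\le\kappa(n,N)\|Q\|$. The constant is optimal in both statements, already for $N$-extendible laws on $S=[N]$. Furthermore,*
$$\kappa(n,N)=\min_{K\subset[N],\,|K|=n}\ \sum_{k\in K}\ \prod_{j\in K\setminus\{k\}}\frac{k}{|k-j|}.\tag{2}$$

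Thus $\kappa(n,N)$ is Janson's constant. Taking $N=n$ gives the optimal bound for all exchangeable laws:
$$\kappa(n,n)=\frac1{n!}\sum_{k=1}^n\binom nk k^n.$$
By Stirling's formula its $n$th root tends to $3.591\ldots$, the solution of $\log x=1+1/x$.

**Theorem 5.** *For all $2\le n\le N$,*
$$\cosh\Big(\tfrac12\sqrt{n^3/N}\Big)\le\kappa(n,N)\le\cosh\Big(2\sqrt{n^3/N}\Big).$$
*If $n\to\infty$ and $n^3/N\to c\in(0,\infty)$, then $\kappa(n,N)\to\cosh(\sqrt{8c}/3)$.*

So the finite and infinite extendibility norms agree asymptotically, uniformly in $P$, exactly when $N/n^3\to\infty$. By comparison, approximation by positive mixtures needs only $N/n^2\to\infty$ [DF].

## 2. Perfect marginals: proof of Theorem 1

Fix an algebra $\mathcal A$ generating $\mathcal S$. Let $V_N$ be the span of the indicators of rectangles in $S^N$ with sides in $\mathcal A$. When $N=\infty$, we use rectangles depending on finitely many coordinates.

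The following lemma is a form of the Marczewski–Ryll-Nardzewski extension theorem; see [F, §454].

**Lemma 6.** *Let $\Lambda$ be a positive symmetric linear functional on $V_N$ whose one-dimensional marginal extends to a perfect measure on $\mathcal S$. Then $\Lambda$ is integration against an exchangeable measure.*

*Proof.* Let $C_j\downarrow\emptyset$ be finite unions of rectangles. They involve countably many sides $A_i$. Put $\phi=(1_{A_i})_i:S\to\Omega=\{0,1\}^{\mathbb N}$.

The coordinatewise image of $\Lambda$ is additive on the clopen subsets of the compact space $\Omega^N$, so it extends to a Borel measure. By perfectness, this measure is carried by $B^N$ for some Borel $B\subset\phi(S)$.

The $C_j$ are preimages of a decreasing sequence of clopen sets whose intersection misses $B^N$. Thus $\Lambda(1_{C_j})\to0$, and Carathéodory's theorem applies. ∎

Let $e'_N$ be the supremum defining $e_N(P)$, restricted to $g\in V_n$. It is finite by Theorem 4 with $N=n$, whose proof is independent of this section. Every signed extension satisfies $e'_N\le e_N\le\|Q\|$. For finite $N$ this follows from $P(g)=Q(U_Ng)$, and for $N=\infty$ it then follows from (1). It remains to construct $Q$ with $\|Q\|\le e'_N$.

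For finite $N$, extend $U_Ng\mapsto P(g)$ by Hahn–Banach and symmetrize, as in [KY]. This gives a symmetric functional $L$ on $V_N$ that agrees with $P$ on $V_n$ and has $\|L\|\le e'_N$. For $N=\infty$, take a pointwise limit of these functionals along a free ultrafilter.

Write $L=L^+-L^-$ for the Jordan decomposition. Both parts are symmetric, and $L^+(1)+L^-(1)=\|L\|$. However, the one-dimensional marginal $\lambda$ of $L^++L^-$ need not be countably additive. We repair this by moving its singular part to a point.

Put
$$\omega(\delta)=\sup\{\lambda(A):A\in\mathcal A,\ \mu(A)<\delta\},\qquad c=\omega(0+).$$
Choose $D_j\in\mathcal A$ with $\mu(D_j)\to0$ and $\lambda(D_j)\to c$. Fix $s\in S$, and let $r_j$ send $D_j$ to $s$ and fix all other points. With $r_j$ acting coordinatewise, define
$$\Lambda^\pm(f)=\lim_j L^\pm(f\circ r_j)$$
along a free ultrafilter. These functionals are positive and symmetric, with the same masses as $L^\pm$. Their difference agrees with $P$ on $V_n$, because $|P(g\circ r_j)-P(g)|\le2n\|g\|\mu(D_j)$.

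The marginal of $\Lambda^++\Lambda^-$ is $\lambda_0+c\delta_s$, where $\lambda_0(A)=\lim_j\lambda(A\setminus D_j)$. If $\mu(A)<\delta$, then
$$\lambda_0(A)=\lim_j\lambda(A\cup D_j)-c\le\omega(\delta)-c.$$
So the marginals of $\Lambda^\pm$ are absolutely continuous, in the ε–δ sense, with respect to the perfect measure $\mu+\delta_s$. They therefore extend to measures on $\mathcal S$ that are absolutely continuous with respect to it, and hence perfect.

Lemma 6 gives measures $Q^\pm$. Their difference is a signed extension of norm at most $e'_N$. ∎

## 3. Dominated laws: proof of Theorem 2

Replace $\rho$ by an equivalent probability measure. The density of $P$ is measurable with respect to countably many rectangles. It therefore factors coordinatewise through a measurable map $\phi:S\to\{0,1\}^{\mathbb N}$. The image of $P$ still has $e_{N+n}=1$, and a symmetric density extending the image pulls back to one extending $P$.

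We may thus assume that $S$ is the Cantor space. By Theorem 1, $P$ then has an $(N+n)$-extension. Write $U=U_N$, and write $x_I$ for the subtuple of $x$ indexed by $I$.

We need two lemmas. The first rests on the invertibility of inclusion matrices [G]. The second is a density-point argument of the kind used in [ES].

**Lemma 7.** *There is $C=C(n,N)$ such that $P(|h|)\le C\,P(h)$ for all bounded measurable symmetric $h$ with $Uh\ge0$.*

*Proof.* Fix $x\in S^{N+n}$. For $0\le r\le n$, put
$$H_r=\sum_{|I|=n,\ |I\cap[n]|=r}h(x_I),\qquad W_r=\sum_{|J|=N,\ |J\cap[n]|=r}Uh(x_J).$$
Then $W_r$ is a universal linear combination of $H_0,\dots,H_r$. The coefficient of $H_r$ is $\binom{N-n+r}{r}/\binom Nn>0$. Solving this triangular system gives
$$h(x_{[n]})=H_n=\sum_Jc_JUh(x_J)$$
with universal coefficients $c_J$. Hence $|h(x_{[n]})|\le\sum_J|c_J|Uh(x_J)$. Integrate against the $(N+n)$-extension. ∎

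**Lemma 8.** *Let $h:S^n\to(-\infty,\infty]$ be symmetric and measurable, with $Uh\ge1$ $\rho^N$-a.e. Then $Uh\ge1$ $Q$-a.e. for every exchangeable probability measure $Q$ on $S^N$ with $Q_n\ll\rho^n$.*

*Proof.* The set $\{Uh<1\}$ is a countable union of sets
$$Z=\{x:x_I\in A_I\text{ for all }|I|=n\},$$
where $A_I=\{h<r_I\}$ and the $r_I$ are rationals with average less than 1. Each such $Z$ is $\rho^N$-null.

Measure relative densities in products of cylinders of depth $m$, with $m\to\infty$. By martingale convergence, $\rho^n$-almost every point of $A_I$ is a density point of $A_I$.

If $Q(Z)>0$, there is consequently an $x\in Z$ such that every $x_I$ is a density point of $A_I$. By a union bound, the relative $\rho^N$-measure of $Z$ in the boxes around $x$ tends to 1. This contradicts $\rho^N(Z)=0$. ∎

Let $\mathcal R$ consist of the measures $R\ll P$ of the form $R=aP+R'$, where $a>0$ and $R'$ is the $n$-marginal of a finite positive exchangeable measure on $S^N$. We allow $R'=0$.

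**Claim.** *Every $R\in\mathcal R$ equals $(A+B)_n$ for positive exchangeable measures $A,B$ on $S^N$ with $A\ll\rho^N$ and $\|B\|\le\|R\|/2$.*

*Proof.* Normalize $\|R\|=1$ and fix an $N$-extension $Q$ of $R$. For each integer $j\ge1$, the measures $(A+B)_n$ with $A\le j\rho^N$ and $\|B\|\le1/2$ form a convex set that is compact for weak convergence.

Suppose that none of these sets contains $R$. Separation gives continuous symmetric functions $g_j$ with
$$R(g_j)>j\int(Ug_j)^+\,d\rho^N+\tfrac12\max(Ug_j)^+.$$
Since $R(g_j)=Q(Ug_j)\le\max(Ug_j)^+$, this maximum is positive, and we scale it to be 1. Then $h_j=1-g_j$ satisfies
$$Uh_j\ge0,\qquad R(h_j)\le\tfrac12,\qquad\int(1-Uh_j)^+\,d\rho^N\to0.\tag{3}$$
As $R'(h_j)\ge0$, we have $P(h_j)\le1/(2a)$. By Lemma 7, the sequence is bounded in $L^1(P)$.

Komlós's theorem [K] says that an $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost everywhere to a finite limit. Replace the $h_j$ by these means; this preserves (3). Let $h$ be their limit where it exists and is finite, and put $h=+\infty$ elsewhere.

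The last condition in (3) gives $Uh\ge1$ $\rho^N$-a.e. By Lemma 8, the same holds $Q$-a.e. Also $Uh_j\to Uh$ $Q$-a.e., because $R\ll P$. Fatou's lemma now gives the contradiction
$$1\le Q(Uh)\le\liminf_jQ(Uh_j)=\liminf_jR(h_j)\le\tfrac12.\qquad∎$$

Start with $R^0=P$. Apply the Claim to $R^i$, obtaining $A^i$ and $B^i$, and set
$$R^{i+1}=R^i-\tfrac12(A^i)_n=\tfrac12R^i+\tfrac12(B^i)_n.$$
Then $R^{i+1}\in\mathcal R$ and $\|R^{i+1}\|\le\frac34\|R^i\|$. Therefore $\frac12\sum_iA^i$ is an absolutely continuous $N$-extension of $P$. ∎

## 4. Counterexamples: proof of Theorem 3

Subsets carry trace σ-algebras. A measure has a *trace* on a subset if every measurable set disjoint from that subset is null.

**(a)** By transfinite induction over the compact sets of positive Lebesgue measure, choose a $\mathbb Q$-linearly independent set $H\subset\mathbb R$ meeting all of them. Let $S=H\cup\{0\}$, and let $\rho$ be the trace of $\mathrm{Leb}+\delta_0$. A law with a density with respect to $(\mathrm{Leb}+\delta_0)^m$ has a trace on $S^m$, with the same density with respect to $\rho^m$.

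Put $r_0=-1/(N-1)$. For $r_0\le r\le0$, take a centred Gaussian vector in $\mathbb R^N$ with unit variances and all correlations equal to $r$. Append $n-2$ zeros and permute uniformly. Let $P^r$ be the $n$-marginal.

Any $n$ of the Gaussian coordinates are nondegenerate, even at $r=r_0$. So all $P^r$ have dominated traces, and $P^r\to P:=P^{r_0}$ in total variation as $r\downarrow r_0$. For $r>r_0$, the whole vector of length $N+n-2$ has a density, so the trace of $P^r$ is $(N+n-2)$-extendible. Passing to the limit gives $e_{N+n-2}(P)=1$ on $S$.

Let $T(x)$ count the zero coordinates of $x\in\mathbb R^N$. Under any $N$-extension of $P$, we have $T\le n-2$ a.s., and hence
$$1_{\{T=0\}}=\prod_{i=1}^{n-2}(1-T/i)\quad\text{a.s.}$$
Both this product and its multiple by $(\sum_ix_i)^2$ are sums of integrable functions of at most $n$ coordinates. Their expectations are therefore determined by $P$.

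In the construction with $r=r_0$, the first expectation is positive and the second is zero. So every extension gives positive probability to $\{T=0,\ \sum_ix_i=0\}$. This set misses $S^N$, by linear independence. (The use of a squared sum to force singularity also appears in [GKZ].)

**(b)** Let $\Gamma$ have cardinality $\aleph_1$, let $\mathbb T=\mathbb R/\mathbb Z$, and give $X=[0,1]\times\mathbb T^\Gamma$ the product σ-algebra. Put
$$\pi_\theta=\delta_\theta\otimes\mathrm{Haar},\qquad\widetilde P=\int_0^1\pi_\theta^n\,d\theta.$$
There are continuum many pairs $(g,M)$ with $g$ bounded measurable on $X^n$ and $M>n$ an integer. By transfinite induction, assign to each pair its own value $\theta$ satisfying $\pi_\theta^n(g)\ge\widetilde P(g)$. This is possible because the admissible values form a set of positive measure.

Fix a pair and its $\theta$. Choose a countable nonempty $\Gamma_0\subset\Gamma$ such that $g$ does not depend on the torus coordinates outside $\Gamma_0$. Choose integer $M\times n$ matrices $V^\gamma$, for $\gamma\in\Gamma_0$, such that:

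- any $n$ rows of $V^\gamma$ are linearly independent;
- for $\gamma\ne\gamma'$, any $n+1$ rows of $(V^\gamma\mid V^{\gamma'})$ are linearly independent.

They can be chosen successively, since each must avoid the zeros of finitely many nonzero polynomials.

Let $A^\gamma$ be independent and uniform on $\mathbb T^n$. Define $x_i=(\theta,k_i)$, for $i\in[M]$, by $k_i(\gamma)=(V^\gamma A^\gamma)_i$ on $\Gamma_0$ and $k_i(\gamma)=0$ elsewhere. Nonsingular integer matrices preserve Haar measure, so $\mathbb E\,U_Mg(x)=\pi_\theta^n(g)$. Fix a realization with $U_Mg(x)\ge\widetilde P(g)$ in which no $A^\gamma$ satisfies a nontrivial integer relation.

Let $S$ consist of all the points chosen, over all pairs. Then
$$\widetilde P(g)\le\sup_{S^M}U_Mg\qquad\text{for all }g,M.$$
Applied to indicators of sets disjoint from $S^n$, this shows that $\widetilde P$ has a trace $P$. Every bounded measurable function on $S^n$ extends to one on $X^n$. Applying the inequality to $\pm g$ therefore gives $e_M(P)=1$ for all $M$, so $e_\infty(P)=1$.

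Suppose that $Q$ is an $(n+1)$-extension. For $\gamma\in\Gamma$ and $c\in\mathbb Z^{n+1}\setminus\{0\}$, let $E_{\gamma,c}\subset S^{n+1}$ be the event that all the $\theta$-coordinates agree, the $k_i(\gamma)$ are distinct, and $\sum_ic_ik_i(\gamma)=0$.

The first two conditions hold $Q$-a.s. They force the points to be distinct points of a single stage, with $\gamma\in\Gamma_0$. Any $n+1$ rows of $V^\gamma$ have an integer dependence, so $Q(\bigcup_cE_{\gamma,c})=1$ for every $\gamma$.

For fixed $c$, the events $E_{\gamma,c}$ are disjoint, since otherwise $c$ would annihilate $n+1$ rows of some $(V^\gamma\mid V^{\gamma'})$. Thus only countably many pairs $(\gamma,c)$ have $Q(E_{\gamma,c})>0$. This contradicts the uncountability of $\Gamma$.

**(c)** We adapt the classical Andersen–Jessen construction. Choose disjoint sets $B_m\subset[0,1]$ of outer measure 1, and put $S=\bigcup_{m\ge1}B_m\times[m]$. Let $\Theta$ be uniform on $[0,1]$, and independently let $K_1,K_2,\dots$ be i.i.d. geometric on $\{1,2,\dots\}$.

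The law of $((\Theta,K_i))_{i\le N}$ has a trace on $S^N$. Indeed, for a Borel set disjoint from $S^N$, the $\Theta$-section at any fixed $(K_i)_{i\le N}$ misses some $B_m$ and is therefore null. These traces are exchangeable and consistent. Let $P$ be the one of length $n$.

In an infinite extension of $P$, all first coordinates would agree a.s., so the second coordinates would be a.s. bounded. But they would also be pairwise independent and geometric, hence a.s. unbounded by the weak law of large numbers. ∎

## 5. The sharp constant: proof of Theorem 4

**The formula.** Linear programming duality gives
$$\kappa(n,N)=\min\Big\{\sum_{k=1}^N|w_k|:\ \sum_kw_kq(1/k)=q(0)\text{ whenever }\deg q<n\Big\}.\tag{4}$$
A basic optimal solution has support $K$ of size at most $n$. The size is exactly $n$, since otherwise a polynomial of degree less than $n$ could vanish at the corresponding nodes and not at 0. The weights are thus the Lagrange weights $w_k=\prod_{j\in K\setminus\{k\}}k/(k-j)$. Every $n$-set $K$ gives feasible weights, so (2) follows.

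These weights alternate in sign, and an extremal polynomial satisfies $q(1/k)=\operatorname{sign}w_k$ on $K$. We record for later that it has the form
$$q(t)=\kappa(n,N)\prod_{i=1}^{n-1}(1-t/t_i),\qquad t_i>1/N.\tag{5}$$

**The inequalities.** We use the idea of the generalized jackknife [SGO]. Put
$$b_j(t)=\prod_{i=1}^{j-1}(1-it),\qquad\hat\pi_k(y)=\frac1k\sum_{i=1}^k\delta_{y_i}.$$
Let $Q$ be a signed exchangeable measure on $S^N$. Group the tuples in $[k]^n$ by their pattern of equalities, which is a partition $\tau$ of $[n]$. By exchangeability,
$$\int\hat\pi_k^n(g)\,dQ=\sum_\tau a_\tau\,t^{n-|\tau|}b_{|\tau|}(t),\qquad t=1/k,$$
where $a_\tau$ is the integral of $g(y_{i_1},\dots,y_{i_n})$ for any tuple with pattern $\tau$. This holds for $k<n$ as well, since $b_j(1/k)=0$ when $j>k$.

The right side is a polynomial in $t$ of degree less than $n$, with value $Q_n(g)$ at 0. With the optimal weights in (4), we obtain
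$$Q_n=\int\pi^n\,\nu(d\pi),\qquad\nu=\sum_kw_k\,(\hat\pi_k)_*Q,\qquad\|\nu\|\le\kappa(n,N)\|Q\|.$$
Taking $Q$ to be a symmetrized point mass gives $\|U_Ng\|\le\kappa(n,N)\|g\|_{\rm iid}$. Hence $e_\infty\le\kappa(n,N)e_N$.

**Optimality.** Let $P$ be the law of $n$ draws without replacement from $S=[N]$. It is $N$-extendible. Expand an extremal polynomial as $q=\sum_{j=1}^nc_jb_j$, and set
$$g(x)=\sum_{j=1}^nc_j\,1\{x_1,\dots,x_j\text{ are distinct}\}.$$
Then $P(g)=\sum_jc_j=q(0)=\kappa(n,N)$.

The function $\pi\mapsto\pi^n(g)$ is a linear combination of elementary symmetric polynomials in $\pi_1,\dots,\pi_N$. By a classical argument (compare [H]), its maximum and minimum are attained at distributions that are uniform on their supports.

To see this, take an extremizer of minimal support, and suppose that two positive coordinates $\pi_i,\pi_j$ are unequal. With their sum and the other coordinates fixed, the function has the form $A+B\pi_i\pi_j$. Extremality forces $B=0$. We can then merge the two masses, contradicting minimality.

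At a uniform distribution on $k$ points, $\pi^n(g)=q(1/k)$. Thus $\|g\|_{\rm iid}\le1$ and $e_\infty(P)=\kappa(n,N)$. Every signed mixing measure for $P$ has norm at least $P(g)=\kappa(n,N)$. ∎

For $N=n$, this extremal configuration appears in Xu's work [X] on polynomials of least deviation from zero, where the corresponding supremum bound is verified for $n\le5$.

## 6. The cubic transition: proof of Theorem 5

Write $\kappa=\kappa(n,N)$, and let $T_r$ denote the Chebyshev polynomial of degree $r$.

### 6.1 Uniform bounds

**Lower bound.** Let $m=\lfloor n/2\rfloor$, and let $\ell$ be affine with $\ell(1/N)=1$ and $\ell(1/m)=-1$. The polynomial $b_m(t)T_{n-m}(\ell(t))$ is admissible: it vanishes at $1/k$ for $k<m$ and is bounded by 1 on $[1/N,1/m]$. Therefore
$$\kappa\ge T_{n-m}\Big(\frac{N+m}{N-m}\Big)\ge\cosh\big(2(n-m)\sqrt{m/N}\big).$$
Now use $n-m\ge n/2$ and $m\ge n/3$.

**Upper bound.** For $0<t_0<\dots<t_{n-1}$, the sum of the absolute Lagrange weights at 0 is
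$$\mathcal L(t)=\sum_j\prod_{i\ne j}|1-t_j/t_i|^{-1}.$$
It depends only on the consecutive ratios $t_{j+1}/t_j$, and it decreases when any of them increases.

Suppose $N>n$. Put $a=N/(N-n)$ and $s_j=a-\cos(j\pi/(n-1))$. Interpolating $T_{n-1}(a-t)$ shows that $\mathcal L(s)=T_{n-1}(a)$. Define integers
$$k_{n-1}=1,\qquad k_j=\lceil k_{j+1}s_{j+1}/s_j\rceil.$$
The nodes $1/k_j$ have consecutive ratios at least those of the $s_j$. Also $k_js_j\le k_{j+1}s_{j+1}+s_j$, so
$$k_0\le\frac{\sum_js_j}{s_0}=\frac{na}{a-1}=N.$$
By (2), $\kappa\le T_{n-1}(N/(N-n))$. For $N\ge2n$, the stated bound follows from $\operatorname{arcosh}(1+y)\le\sqrt{2y}$.

For $N<2n$, use $k^n\le n^ne^{k-n}$ and $n!\ge2(n/e)^n$ to get
$$\kappa\le\kappa(n,n)\le\tfrac12(e+1)^n\le\cosh(\sqrt2\,n)\le\cosh\big(2\sqrt{n^3/N}\big).$$

### 6.2 Auxiliary polynomials

Assume from now on that $n^3/N\to c$. Put
$$\sigma=(2n)^{3/2}/3,\qquad s=\lim\sigma/\sqrt N=\sqrt{8c}/3.$$

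We use the orthogonality of the Tricomi–Carlitz polynomials with parameter 1 [C]. Let
$$f_0=1,\qquad f_1=x,\qquad f_{m+1}=xf_m-\frac{f_{m-1}}{m+1}.$$
These polynomials are orthogonal, with $\|f_m\|_2^2=1/(m+1)!$, for the symmetric probability measure giving the pair $\pm k^{-1/2}$ total mass
$$\beta_k=k^{k-1}e^{-k}/k!\asymp k^{-3/2}\qquad(k\ge1).$$

Let $d_m=\sqrt2\,\Gamma(\frac{m+3}2)/\Gamma(\frac{m+2}2)$. This sequence increases, by log-convexity of the gamma function, and $d_{m-1}d_m=m+1$. Hence $\sqrt{m+1}\le d_m\le\sqrt{m+2}$. The polynomials $u_m=d_0\cdots d_{m-1}f_m$ satisfy
$$u_{-1}=0,\quad u_0=1,\quad u_{m+1}=d_mxu_m-u_{m-1},\quad\|u_m\|_2^2=d_0/d_m.$$
Define $R_j(x^2)=(-1)^ju_{2j}(x)$. The $R_j$ are orthogonal for $\sum_k\beta_k\delta_{1/k}$, have positive zeros, and satisfy $R_j(0)=1$.

**Lemma 9.** *There is an absolute constant $C$ such that:*

*(i) For $y\ge0$, $R_j(-y)$ is at least 1 and is nondecreasing in $j$.*

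*(ii) $|R_j(t)|\le\exp(Cj^3|t|)$ on $\mathbb C$. If $j/n\to\tau$, then $R_j(z^2/\sigma^2)\to\cos(\tau^{3/2}z)$ locally uniformly.*

*(iii) $|R_j(1/k)|\le Ck^{3/4}$. If $j\le n$ and $k\ge2n+2$, then $|R_j(1/k)|\le3$.*

*Proof.* Write $u_m=\sum_r(-1)^{(m-r)/2}A_{m,r}x^r$, summing over $r\equiv m\pmod2$. Then
$$A_{m+1,r}=A_{m-1,r}+d_mA_{m,r-1}.$$
The coefficients are therefore nonnegative and nondecreasing along each parity class of $m$, which gives (i).

Summing this recurrence and inducting on $r$ gives $A_{m,r}\sim(m^{3/2}/3)^r/r!$ for fixed $r$. Since its zeros are positive, $|R_j(t)|\le\exp(A_{2j,2}|t|)$. This bound and the convergence of the coefficients give (ii).

The first part of (iii) follows from $\beta_kR_j(1/k)^2\le\|R_j\|_2^2\le1$. For the second, put $x=k^{-1/2}$ and $E_m=u_m^2-u_{m-1}u_{m+1}$. Then $E_0=1$, and the recurrence gives
$$E_m=u_m^2+u_{m+1}^2-d_mxu_mu_{m+1},\qquad E_{m+1}-E_m=-(d_{m+1}-d_m)xu_mu_{m+1}.$$
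For $m\le2n$ we have $d_mx\le1$, so $E_m\ge\frac12(u_m^2+u_{m+1}^2)$. It follows that $E_{m+1}\le(1+(d_{m+1}-d_m)x)E_m$. Thus $u_m^2\le2E_m\le2e<9$. ∎

### 6.3 The upper limit

Let $q$ be extremal. By (5), $|q(1/k)|\le\kappa$ for all $k\ge1$, and $|q(t)|\le q(-|t|)$ on $\mathbb C$. By §6.1, $\kappa$ stays bounded.

Fix $\varepsilon>0$ and put
$$l=\lfloor\varepsilon n\rfloor,\qquad D_l=\sum_{j\le l}\|R_j\|_2^{-2}\asymp l^{3/2},\qquad h=\frac1{D_l}\sum_{j\le l}\frac{R_j}{\|R_j\|_2^2}.$$
Then $\|h\|_2^2=1/D_l$ and $h(-y)\ge1$ for $y\ge0$. Expand $qh$ in the $R_j$. Cauchy–Schwarz and Lemma 9(i) give
$$q(-y)\le(qh)(-y)\le\kappa\,(D_{n+l}/D_l)^{1/2}R_{n+l}(-y).$$
By Lemma 9(ii), the functions $q(z^2/\sigma^2)$ form a normal family. Every subsequential limit $F$ is even and satisfies
$$|F(z)|\le C_\varepsilon\cosh\big((1+\varepsilon)^{3/2}|z|\big)$$
for every $\varepsilon>0$. So $F$ has exponential type at most 1. The points $\sigma/\sqrt k$, $k\le N$, become dense in $[s,\infty)$, so $|F|\le1$ there.

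Consequently $G(w)=F(\sqrt{w^2+s^2})$ is entire, has exponential type at most 1, and is real and bounded by 1 on $\mathbb R$. The Duffin–Schaeffer inequality [B, §6.2] says that such a function satisfies $|G(iy)|\le\cosh y$. Hence $F(0)=G(is)\le\cosh s$, which proves $\limsup\kappa\le\cosh s$.

### 6.4 The lower limit

Fix $0<\varepsilon<1$. Put $\eta=(1-\varepsilon)^{3/2}$ and $\Phi(z)=\cos(\eta\sqrt{z^2-s^2})$. The even entire function $\Phi(z)-\cos\eta z$ has type at most $\eta$ and is $O(1/|z|)$ on $\mathbb R$. By the Paley–Wiener theorem,
$$\Phi(z)=\int_{[0,\eta]}\cos(\tau z)\,\gamma(d\tau)$$
for a finite real signed measure $\gamma$. The polynomial
$$p(t)=\int R_{\lfloor n\tau^{2/3}\rfloor}(t)\,\gamma(d\tau)$$
has degree at most $(1-\varepsilon)n$. By Lemma 9(ii) and dominated convergence, $p(z^2/\sigma^2)\to\Phi(z)$ locally uniformly.

Let $l=\lfloor\varepsilon n/2\rfloor$. Define the polynomial $W$ of degree $l-1$ by
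$$W(\sin^2\theta)=\Big(\frac{\sin l\theta}{l\sin\theta}\Big)^2,$$
and put $h(t)=b_l(t)W(lt)$. Then $h(0)=1$ and
$$0\le h(1/k)\le\min(1,k/l^3)\qquad(k\ge1).$$
The polynomial $q=ph$ has degree less than $n$. We bound it at the nodes in three ranges.

- For $k<2n+2$, Lemma 9(iii) gives $|q(1/k)|=O(n^{-5/4})$.
- For $2n+2\le k\le\delta n^3$, it gives $|q(1/k)|\le3\|\gamma\|\delta n^3/l^3$. This is at most 1 for a small fixed $\delta>0$ and all large $n$.
- For $\delta n^3<k\le N$, the points $\sigma/\sqrt k$ are bounded and at least $s-o(1)$. Since $|\Phi|\le1$ on $[s,\infty)$, we get $|q(1/k)|\le1+o(1)$ uniformly.

Finally, $q(0)=\Phi(0)=\cosh(\eta s)$. Thus $\liminf\kappa\ge\cosh(\eta s)$. Letting $\varepsilon\to0$ completes the proof. ∎

## References

[B] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[C] L. Carlitz, On some polynomials of Tricomi, *Boll. Un. Mat. Ital.* 13 (1958).

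[CFV] G. Carlier, G. Friesecke, D. Vögler, Convex geometry of finite exchangeable laws and de Finetti style representation with universal correlated corrections, arXiv:2106.09101.

[DF] P. Diaconis, D. Freedman, Finite exchangeable sequences, *Ann. Probab.* 8 (1980).

[ES] G. Elek, B. Szegedy, A measure-theoretic approach to the theory of dense hypergraphs, *Adv. Math.* 231 (2012).

[F] D. H. Fremlin, *Measure Theory*, Vol. 4.

[G] D. H. Gottlieb, A certain class of incidence matrices, *Proc. Amer. Math. Soc.* 17 (1966).

[GKZ] N. Gladkov, A. Kolesnikov, A. Zimin, The multistochastic Monge–Kantorovich problem, arXiv:2008.07926.

[H] W. Hoeffding, On the distribution of the number of successes in independent trials, *Ann. Math. Statist.* 27 (1956).

[J] S. Janson, Tensor norms on ordered normed spaces, polarization constants, and exchangeable distributions, arXiv:1811.02450.

[JKY] S. Janson, T. Konstantopoulos, L. Yuan, On a representation theorem for finitely exchangeable random vectors, arXiv:1410.1777.

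[K] J. Komlós, A generalization of a problem of Steinhaus, *Acta Math. Acad. Sci. Hungar.* 18 (1967).

[KY] T. Konstantopoulos, L. Yuan, On the extendibility of finitely exchangeable probability measures, *Trans. Amer. Math. Soc.* 371 (2019), 7067–7092.

[SGO] W. R. Schucany, H. L. Gray, D. B. Owen, On bias reduction in estimation, *J. Amer. Statist. Assoc.* 66 (1971).

[X] Y. Xu, On polynomials of least deviation from zero in several variables, arXiv:math/0401416.
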